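\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PI}{\mathrm{PI}}

\title{A short proof of the $L^p$ Poincar\'e inequality\\
for quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Junge and Wang showed that a spectral gap $\alpha$ implies a noncommutative
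$(p,p)$-Poincar\'e inequality with constant $p/\sqrt{2\alpha}$, for $p=2$ and
$p\ge3$, for every quantum Markov semigroup with GNS detailed balance on a
$\sigma$-finite von Neumann algebra. We derive their theorem from the convexity
of two functions of one real variable, which follows directly from complete
positivity. The proof stays in the $L^p$ spaces of the given algebra and treats
traces and non-tracial states at once. It uses no Markov dilation, free product,
Klein inequality or Haagerup reduction. It applies to every $p\ge2$ and gives a
constant asymptotic to $p/(2\sqrt\alpha)$, which is best possible as $p\to\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

An $L^p$ Poincar\'e inequality bounds the moments of an observable by those of
its gradient, and the growth of the constant in $p$ governs the resulting tail
estimate. Noncommutative inequalities of this kind were proved for the CAR
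algebra by Ben Efraim and Lust-Piquard \cite{BLP}, and under a curvature
condition by Junge and Zeng \cite{JZ}. For matrix-valued functions of a classical
Markov process, Huang and Tropp \cite{HT} showed that a spectral gap is enough.
Junge and Wang \cite{JW} proved the same for all quantum Markov semigroups (QMSs)
with GNS detailed balance. This paper gives an elementary proof of their theorem.

Let $\M$ be a von Neumann algebra with a faithful normal state $\phi$. A QMS
$T_t=e^{-tL}$ is a weak$^*$-continuous semigroup of normal unital completely
positive maps on $\M$. It has \emph{GNS-$\phi$-detailed balance} if
$\phi(T_t(x)^*y)=\phi(x^*T_t(y))$ for all $x,y\in\M$. Let $\N$ be its fixed-point
algebra and $E$ the $\phi$-preserving conditional expectation onto $\N$. The
semigroup has \emph{spectral gap} $\alpha>0$ if
\begin{equation}\label{eq:gap}
 \alpha\,\phi(x^*x)\le\phi(x^*L(x)),\qquad x\in\Dom(L)\cap\ker E.
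\end{equation}
Both $T_t$ and $E$ act on the Haagerup spaces $L^p(\M)$, where we write
$T_t=e^{-t\cL_p}$.

\begin{definition}[Gradient form]\label{def:gamma}
For $2\le p<\infty$, let $\fD_p$ be the set of $a\in\Dom(\cL_p)$ such that
$a^*a\in\Dom(\cL_{p/2})$. For $a\in\fD_p$ put
\[
 \Gamma_p(a,a)=\tfrac12\bigl(\cL_p(a)^*a+a^*\cL_p(a)-\cL_{p/2}(a^*a)\bigr),
 \qquad
 \|a\|_{\Gamma_p}=\|\Gamma_p(a,a)\|_{p/2}^{1/2}.
\]
\end{definition}

\begin{theorem}[$\PI(p,p)$]\label{thm:main}
Let $(T_t)_{t\ge0}$ be a QMS on $(\M,\phi)$ with GNS-$\phi$-detailed balance and
spectral gap $\alpha>0$. Let $2\le p<\infty$ and
$K_p=1+\frac p2\lceil\frac p2\rceil$. Every self-adjoint $a\in\fD_p$ satisfies
\begin{equation}\label{eq:main}
 \|a-E(a)\|_p\le\sqrt{K_p/\alpha}\;\|a\|_{\Gamma_p}.
\end{equation}
More generally, whenever $a,a^*\in\fD_p$,
\begin{equation}\label{eq:main-general}
 \|a-E(a)\|_p\le\sqrt{K_p/\alpha}\;
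 \max\bigl\{\|a\|_{\Gamma_p},\|a^*\|_{\Gamma_p}\bigr\}.
\end{equation}
For $p=2$ and for all $p\ge3$ one has $\sqrt{K_p/\alpha}\le p/\sqrt{2\alpha}$.
\end{theorem}

This contains both assertions of the main theorem of \cite{JW}, where
\eqref{eq:main-general} appears with a sum in place of the maximum. Their tracial
theorem is the case $\phi=\tau$. For $2<p<3$ we have $K_p=1+p\le p^2$, so we also
recover the constant $p/\sqrt\alpha$ that they state for this range.

The idea is as follows. Suppose that $a=a^*$ and $E(a)=0$. Put $h=|a|$ and
$y=h^{p/2}$, so that
\[
 \|a\|_p^p=\|E(y)\|_2^2+\|y-E(y)\|_2^2 .
\]
We estimate both terms through the function $F(r)=\tr(h^{p-r}S(h^r))$, where $S$
is $E$ or $T_t$. Complete positivity makes $F$ and its second difference convex.
For $S=E$, convexity of $F$ bounds the first term by a weighted conditional
variance of $a$. This replaces symmetrization. For $S=T_t$, summing second
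differences of $F$ bounds the energy of $y$, and with it the second term. This
replaces the chain rule. Every product whose trace is taken lies in $L^1(\M)$, so
the algebra itself need not have a trace.

\paragraph{Related work.}
The proof in \cite{JW} adapts the scheme of \cite{HT}. It symmetrizes in the
amalgamated free product $\M*_\N\M$, and obtains a chain rule from a Markov
dilation and a Klein inequality. It then reaches non-tracial states by Haagerup's
reduction and a regularization argument. Gao, Junge, Xu and Zhang \cite{GJXZ}
gave a second proof, whose tracial statement has the larger constant
$\sqrt2\,p/\sqrt\alpha$, for all $p\ge2$. They establish a Beckner inequality at
the conjugate exponent, use joint spectral calculus on a bimodule, and integrate
along the semigroup; the non-tracial case is a further step. Their method also
gives $O(\sqrt p)$ under a modified logarithmic Sobolev inequality, which we do
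not address. Arhancet \cite{Arh} has a short abstract argument that assumes a
reverse Riesz estimate in addition to the gap.

Several of our ingredients have antecedents. Applying the spectral gap to a power
or an exponential of a function is the classical route to moment bounds
\cite{AS,BL}. The form of Proposition~\ref{prop:chain} and the final use of
H\"older's inequality come from \cite{HT,JW}, and the finite-time gradient form
is also used in \cite{JW,GJXZ}. Lemma~\ref{lem:variance} adapts the observation
of \cite{GKS,HT2} that a scalar Poincar\'e inequality implies the matrix
Poincar\'e inequality of \cite{ABY}. For matrix algebras, the function $F$ and
the use of its convexity to compare Dirichlet forms appear in Kastoryano and
Temme \cite[Lemma~18]{KT}; see also \cite{BDR,Wang}. What we add is the use of
the second difference of $F$, directly in Haagerup's spaces, and the estimate of
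$\|E(y)\|_2$ that makes symmetrization unnecessary.

\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} recalls the standard facts that are needed to state the
theorem. Section~\ref{sec:proof} contains the proof. Section~\ref{sec:example}
shows that the constant is asymptotically sharp. Appendix~\ref{app:domain}
compares Definition~\ref{def:gamma} with the other domain conventions of
\cite{JW}.

\paragraph{Notation.}
We write $L^p=L^p(\M)$, with norm $\|\cdot\|_p$, and $L^\infty=\M$. A map on $\M$
and its extensions to the spaces $L^p$ share one symbol. For $h\ge0$ we set
$h^0=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Haagerup's \texorpdfstring{$L^p$}{Lp} spaces}

Let $\tr$ be the canonical functional on $L^1$ and let $D\in L^1_+$ be the
density of $\phi$, so that $\phi(x)=\tr(Dx)$. If $\phi=\tau$ is a trace, one may
read $D=1$ and $\tr=\tau$ throughout. We use H\"older's inequality and the
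following facts \cite{Terp}. If $b,c$ belong to spaces with conjugate exponents,
then $\tr(bc)=\tr(cb)$, and this number is nonnegative when $b,c\ge0$. The space
$L^2$ is a Hilbert space for $\langle b,c\rangle=\tr(b^*c)$, on which $\M$ is
represented by left multiplication. If $h\in L^p_+$ and $r>0$, then
$h^r\in L^{p/r}$ and $\|h^r\|_{p/r}=\|h\|_p^r$. Finally, $\M D^{1/q}$ and
$D^{1/q}\M$ are dense in $L^q$ \cite[Lemma~1.1]{JX}.

\subsection{Maps with GNS detailed balance}

By a \emph{symmetric Markov map} we mean a normal unital completely positive map
$S$ on $\M$ such that $\phi(S(x)^*y)=\phi(x^*S(y))$. It preserves $\phi$. It also
commutes with the modular group $\sigma^\phi$: on the GNS space it is a
self-adjoint contraction commuting with the Tomita operator, hence with the
modular operator. For $1\le q<\infty$, it induces a positive contraction on $L^q$
with
\begin{equation}\label{eq:extension}
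 S(D^uxD^v)=D^uS(x)D^v,\qquad x\in\M,\quad u,v\ge0,\quad u+v=1/q .
\end{equation}
For $u=v$ this is \cite[Theorem~5.1]{HJX}. The other cases follow from
commutation with $\sigma^\phi$ when $x$ is entire, and then for all $x$ because
both sides are weak$^*$-to-weak continuous. For conjugate exponents
$q,q'\in[1,\infty]$,
\begin{equation}\label{eq:symmetry}
 \tr(b\,S(c))=\tr(S(b)\,c),\qquad b\in L^q,\ c\in L^{q'} .
\end{equation}
Indeed, for $b=D^{1/q}x$ and $c=yD^{1/q'}$ this reads $\phi(xS(y))=\phi(S(x)y)$.

Let $(T_t)$ be as in Theorem~\ref{thm:main}. Since $\phi$ is faithful and
invariant, $\N$ lies in the multiplicative domain of each $T_t$, so $T_t$ is an
$\N$-bimodule map. The algebra $\N$ is $\sigma^\phi$-invariant, so $E$ exists by
Takesaki's theorem \cite{Tak}. The map $E$ is itself a symmetric Markov map. It
is an orthogonal projection on $L^2$, and $T_tE=ET_t=E$.

\subsection{Spectral gap and gradient form at finite time}

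For $1\le q<\infty$ the semigroup is weakly, hence strongly, continuous on $L^q$.
The operator $\cL_q$ extends $D^uxD^v\mapsto D^uL(x)D^v$, $x\in\Dom(L)$, which is
the definition used in \cite{JW}. Differentiating $\|T_t(x)D^{1/2}\|_2^2$ and
using \eqref{eq:gap} shows that $T_t$ has norm at most $e^{-\alpha t}$ on
$\ker E\subset L^2$. Hence
\begin{equation}\label{eq:gap-t}
 \gamma_t\,\|b-E(b)\|_2^2\le\langle b,\,b-T_t(b)\rangle,
 \qquad b\in L^2,\qquad\gamma_t:=1-e^{-\alpha t}.
\end{equation}

For a symmetric Markov map $S$ and $a\in L^p$, $2\le p\le\infty$, put
\[
 \Gamma_S(a)=\tfrac12\bigl(S(a^*a)-S(a)^*a-a^*S(a)+a^*a\bigr)\in L^{p/2}.
\]
This is the formula of Definition~\ref{def:gamma} with $\Id-S$ in place of the
generator. By H\"older's inequality it is norm continuous in $a$, and for
$p<\infty$,
\begin{equation}\label{eq:limit}
 \lim_{t\downarrow0}t^{-1}\Gamma_{T_t}(a)=\Gamma_p(a,a)
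 \quad\text{in }L^{p/2},\qquad a\in\fD_p .
\end{equation}

\section{Poincar\'e inequality for QMSs with GNS detailed balance}
\label{sec:proof}

Fix $2\le p<\infty$. We prove two lemmas, deduce a chain estimate, and then prove
the theorem at a fixed time $t>0$. The generator enters only when $t\downarrow0$.

\subsection{Auxiliary lemmas}

The first lemma turns the spectral gap into an operator inequality.

\begin{lemma}[Conditional variance]\label{lem:variance}
For $a\in L^p$ and $t>0$,
\[
 \Gamma_{T_t}(a-E(a))=\Gamma_{T_t}(a),
 \qquad
 \gamma_t\,E\bigl(|a-E(a)|^2\bigr)\le E\bigl(\Gamma_{T_t}(a)\bigr).
\]
\end{lemma}

\begin{proof}
By continuity we may take $a=xD^{1/p}$ with $x\in\M$. By \eqref{eq:extension},
each of the four expressions is then the corresponding expression for $x$,
multiplied on both sides by $D^{1/p}$. So it suffices to treat $x$.

For $n\in\N$, bimodularity gives $\Gamma_{T_t}(x-n)=\Gamma_{T_t}(x)$ and
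$\Gamma_{T_t}(xn)=n^*\Gamma_{T_t}(x)n$. This proves the identity and allows us to
assume $E(x)=0$. Then $E(xn)=0$, and \eqref{eq:gap-t} for $b=xnD^{1/2}$ reads
\[
 \gamma_t\,\phi(n^*x^*xn)\le\phi\bigl(\Gamma_{T_t}(xn)\bigr)
 =\phi\bigl(n^*\Gamma_{T_t}(x)n\bigr).
\]
Thus $z=E(\Gamma_{T_t}(x)-\gamma_tx^*x)\in\N$ satisfies $\phi(n^*zn)\ge0$ for all
$n\in\N$. Since the GNS representation of $(\N,\phi)$ is faithful, $z\ge0$.
\end{proof}

\begin{lemma}[Convexity in the exponent]\label{lem:convex}
Let $S$ be a symmetric Markov map and $h\in L^p_+$. The functions
\begin{align*}
 F(r)&=\tr\bigl(h^{p-r}S(h^r)\bigr), && 0\le r\le p,\\
 G(r)&=F(r-1)-2F(r)+F(r+1), && 1\le r\le p-1,
\end{align*}
are convex and invariant under $r\mapsto p-r$. In particular, $F\ge F(p/2)$ and
$G\le G(1)$.
\end{lemma}

\begin{proof}
The invariance is \eqref{eq:symmetry}, and $0\le F\le\|h\|_p^p$ because $S$ is a
positive contraction. We claim that for finitely many $r_i\in[0,p/2]$ and
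$c_i\in\mathbb R$,
\begin{equation}\label{eq:psd}
 \sum_{i,j}c_ic_jF(r_i+r_j)\ge0 .
\end{equation}
Put $\xi_i=c_ih^{p/2-r_i}$ and consider, for $b_i\in L^{p/r_i}$, the sum
\[
 \sum_{i,j}\tr\bigl(\xi_i\,S(b_i^*b_j)\,\xi_j\bigr).
\]
If $b_i=x_iD^{r_i/p}$ with $x_i\in\M$, then by \eqref{eq:extension} it equals
$\sum_{i,j}\langle\eta_i,S(x_i^*x_j)\eta_j\rangle$, where
$\eta_i=D^{r_i/p}\xi_i\in L^2$. This is nonnegative by complete positivity. By
density and H\"older's inequality, the sum is nonnegative for all $b_i$. The
choice $b_i=h^{r_i}$ gives \eqref{eq:psd}.

Apply \eqref{eq:psd} to the points $\frac r2,\frac s2$ with coefficients $1,-1$,
and then to the points $\frac{r-1}2,\frac{r+1}2,\frac{s-1}2,\frac{s+1}2$ with
coefficients $1,-1,-1,1$. We obtain
\[
 F(r)+F(s)\ge2F\bigl(\tfrac{r+s}2\bigr),
 \qquad
 G(r)+G(s)\ge2G\bigl(\tfrac{r+s}2\bigr).
\]
A bounded midpoint-convex function on an interval is convex. A symmetric convex
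function is smallest at the midpoint and largest at the endpoints.
\end{proof}

\subsection{A chain estimate by telescoping}

\begin{proposition}[Chain estimate]\label{prop:chain}
Let $S$ be a symmetric Markov map, let $a\in L^p$ be self-adjoint, and put
$h=|a|$ and $y=h^{p/2}$. Then
\[
 \langle y,\,y-S(y)\rangle\le
 \frac p2\Bigl\lceil\frac p2\Bigr\rceil\,\tr\bigl(h^{p-2}\Gamma_S(a)\bigr).
\]
\end{proposition}

\begin{proof}
Let $F,G$ be as in Lemma~\ref{lem:convex}, and put $m=p/2$ and $g=G(1)$. The
left-hand side equals $F(p)-F(m)$. Write $m=k+\theta$ with $k=\lceil m\rceil-1$
and $0<\theta\le1$. Let $r_j=m+\theta+j$, so that $r_k=p$, and let
$d_j=F(r_j)-F(r_j-1)$ for $0\le j\le k$. Since $F$ is convex, symmetric about $m$
and smallest at $m$,
\[
 d_0\le F(r_0)-F(m)\le\theta\bigl(F(m+1)-F(m)\bigr)
 =\tfrac\theta2\,G(m)\le\tfrac\theta2\,g .
\]
Also $d_{j+1}-d_j=G(r_j)\le g$ for $0\le j<k$, so $d_j\le(j+\frac\theta2)g$.
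Therefore
\[
 F(p)-F(m)=F(r_0)-F(m)+\sum_{j=1}^kd_j
 \le\sum_{j=0}^k\Bigl(j+\frac\theta2\Bigr)g=m\lceil m\rceil\,\frac g2 .
\]

It remains to bound $g$. Write $a=a_+-a_-$. Since $S$ is positive,
\[
 \tr\bigl(h^{p-2}a\,S(a)\bigr)
 =F(1)-2\tr\bigl(a_+^{p-1}S(a_-)\bigr)-2\tr\bigl(a_-^{p-1}S(a_+)\bigr)\le F(1).
\]
As $a^2=h^2$ and $a$ commutes with $h$, it follows that
\[
 2\tr\bigl(h^{p-2}\Gamma_S(a)\bigr)
 =F(2)-2\tr\bigl(h^{p-2}a\,S(a)\bigr)+F(0)\ge g .\qedhere
\]
\end{proof}

\subsection{Proof of \texorpdfstring{$\PI(p,p)$}{PI(p,p)}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Self-adjoint elements.} We show that for every self-adjoint $a\in L^p$ and
every $t>0$,
\begin{equation}\label{eq:finite-time}
 \gamma_t\,\|a-E(a)\|_p^2\le K_p\,\|\Gamma_{T_t}(a)\|_{p/2}.
\end{equation}
By Lemma~\ref{lem:variance} we may assume that $E(a)=0$. Put $h=|a|$ and
$y=h^{p/2}$. Lemma~\ref{lem:convex} with $S=E$ gives $F(p/2)\le F(2)$. Together
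with Lemma~\ref{lem:variance}, this yields
\[
 \gamma_t\,\|E(y)\|_2^2\le\gamma_t\tr\bigl(h^{p-2}E(a^2)\bigr)
 \le\tr\bigl(h^{p-2}E(\Gamma_{T_t}(a))\bigr).
\]
By \eqref{eq:gap-t} and Proposition~\ref{prop:chain} with $S=T_t$,
\[
 \gamma_t\,\|y-E(y)\|_2^2\le(K_p-1)\tr\bigl(h^{p-2}\Gamma_{T_t}(a)\bigr).
\]
Add these two estimates. H\"older's inequality and the contractivity of $E$ on
$L^{p/2}$ give
\[
 \gamma_t\,\|a\|_p^p=\gamma_t\,\|y\|_2^2
 \le K_p\,\|a\|_p^{p-2}\,\|\Gamma_{T_t}(a)\|_{p/2},
\]
which proves \eqref{eq:finite-time}. For $a\in\fD_p$, divide
\eqref{eq:finite-time} by $t$ and let $t\downarrow0$. Since $\gamma_t/t\to\alpha$,
\eqref{eq:limit} gives \eqref{eq:main}.

\emph{General elements.} We use the usual $2\times2$ matrix trick. On
$\mathbb M_2(\M)$ with the state $\frac12\mathrm{Tr}\otimes\phi$, the semigroup
$\Id\otimes T_t$ has detailed balance and satisfies \eqref{eq:gap} relative to
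$\Id\otimes E$, as one sees entry by entry. It acts entrywise on
$L^q(\mathbb M_2(\M))=\mathbb M_2(L^q)$. If $a,a^*\in\fD_p$, then
\[
 \tilde a=\begin{pmatrix}0&a\\a^*&0\end{pmatrix}
 \quad\text{lies in the domain, and}\quad
 \Gamma_p(\tilde a,\tilde a)=
 \begin{pmatrix}\Gamma_p(a^*,a^*)&0\\0&\Gamma_p(a,a)\end{pmatrix}.
\]
So \eqref{eq:main} for $\tilde a$ reads
$2\|a-E(a)\|_p^p\le(K_p/\alpha)^{p/2}(\|a\|_{\Gamma_p}^p+\|a^*\|_{\Gamma_p}^p)$,
which implies \eqref{eq:main-general}.

\emph{The constant.} We must check that $K_p\le p^2/2$. For $p=2$ both sides
equal $2$. For $3\le p\le4$ we have $K_p=1+p\le p^2/2$. For $p\ge4$ we have
$K_p\le1+p/2+p^2/4\le p^2/2$.
\end{proof}

\section{Example: the two-sided exponential measure}\label{sec:example}

This classical example shows that little is lost in the constant. Let
$d\mu=\frac12e^{-|s|}\,ds$ on $\mathbb R$, and take the semigroup with Dirichlet
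form $\int|f'|^2\,d\mu$. It has spectral gap $\alpha=1/4$ \cite{BL}. Smooth
compactly supported functions lie in $\fD_p$, with $\Gamma_p(f,f)=|f'|^2$.

For $0<\lambda<1/p$, the function $f(s)=\sinh(\lambda s)$ has mean zero and
satisfies $\|f'\|_p\le\lambda(\|f\|_p+1)$. As $\lambda\uparrow1/p$ we have
$\|f\|_p\to\infty$, so
\[
 \liminf_{\lambda\uparrow1/p}\frac{\|f\|_p}{\|f'\|_p}\ge p=\frac p{2\sqrt\alpha}.
\]
Multiplying $f$ by even smooth cutoffs keeps the mean zero and approximates both
norms. On the other hand, $K_p\le(p/2+1)^2$. Hence, if $C_p/\sqrt\alpha$ is the
best constant in \eqref{eq:main} that is valid for all semigroups, then
\[
 \frac p2\le C_p\le\frac p2+1,\qquad 2\le p<\infty .
\]

\appendix
\section{Domain conventions}\label{app:domain}

Besides Definition~\ref{def:gamma}, the paper \cite{JW} describes the gradient
form as a weak limit of regularized forms, with no assumption on $a^*a$. The next
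lemma shows that Theorem~\ref{thm:main} covers this description too.

Let $L_\varepsilon$ be either $(\Id-T_\varepsilon)/\varepsilon$ or
$L(\Id+\varepsilon L)^{-1}$, acting on the spaces $L^q$, and let
$\Gamma^\varepsilon$ be its gradient form. The map
$\iota(b)=D^{1/2-1/p}\,b\,D^{1/2-1/p}$ is the usual injection of $L^{p/2}$ into
$L^1$. It commutes with $T_t$ by \eqref{eq:extension}.

\begin{lemma}
Let $a\in\Dom(\cL_p)$ and $z\in L^{p/2}$. If
$\iota(\Gamma^\varepsilon(a,a))\to\iota(z)$ weakly in $L^1$ as
$\varepsilon\downarrow0$, then $a\in\fD_p$ and $\Gamma_p(a,a)=z$.
\end{lemma}

\begin{proof}
Put $c=a^*a$ and $w=\cL_p(a)^*a+a^*\cL_p(a)-2z$. Since
$L_\varepsilon a\to\cL_pa$ in norm, $\iota(L_\varepsilon c)\to\iota(w)$ weakly.
Let $V_t=\int_0^tT_s\,ds$. Then $V_tc\in\Dom(\cL_{p/2})$, and
\[
 V_tL_\varepsilon c=L_\varepsilon V_tc\longrightarrow\cL_{p/2}V_tc=c-T_tc .
\]
As $\iota$ is injective and commutes with $V_t$, we get $c-T_tc=V_tw$. Dividing
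by $t$ and letting $t\downarrow0$ shows that $c\in\Dom(\cL_{p/2})$ and
$\cL_{p/2}c=w$.
\end{proof}

In particular, the lemma applies to $a=xD^{1/p}$ whenever $x\in\Dom(L)$ and
$\Gamma(x,x)$ exists as a weak$^*$ limit in $\M$. For a trace it also applies
when $\Gamma(x,x)$ is only a weak limit in $L^1$, unless
$\|\Gamma(x,x)\|_{p/2}=\infty$, in which case there is nothing to prove.

\begin{remark}[Elements outside the domain]
If $a_n\to a$ in $L^p$ and $a_n,a_n^*\in\fD_p$, then by continuity of the
left-hand side of \eqref{eq:main-general},
\[
 \|a-E(a)\|_p\le\sqrt{K_p/\alpha}\;
 \liminf_{n\to\infty}\max\bigl\{\|a_n\|_{\Gamma_p},\|a_n^*\|_{\Gamma_p}\bigr\}.
\]
So the theorem persists when the seminorm is extended beyond its domain by
approximation, as in \cite{JW}. Here we require the approximation to respect the
involution. The limiting argument of \cite{JW} does the same, approximating
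self-adjoint elements by self-adjoint ones.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} S.~Aida and D.~Stroock, Moment estimates derived from Poincar\'e and
logarithmic Sobolev inequalities, \emph{Math. Res. Lett.} 1 (1994), 75--86.

\bibitem{ABY} R.~Aoun, M.~Banna and P.~Youssef, Matrix Poincar\'e inequalities
and concentration, \emph{Adv. Math.} 371 (2020), 107251.

\bibitem{Arh} C.~Arhancet, A reverse Riesz estimate combined with a spectral gap
implies a Poincar\'e inequality, arXiv:2607.08322.

\bibitem{BDR} S.~Beigi, N.~Datta and C.~Rouz\'e, Quantum reverse
hypercontractivity: its tensorization and application to strong converses,
\emph{Comm. Math. Phys.} 376 (2020), 753--794.

\bibitem{BLP} L.~Ben Efraim and F.~Lust-Piquard, Poincar\'e type inequalities on
the discrete cube and in the CAR algebra, \emph{Probab. Theory Related Fields}
141 (2008), 569--602.

\bibitem{BL} S.~Bobkov and M.~Ledoux, Poincar\'e's inequalities and Talagrand's
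concentration phenomenon for the exponential distribution, \emph{Probab. Theory
Related Fields} 107 (1997), 383--400.

\bibitem{GJXZ} L.~Gao, M.~Junge, Z.~Xu and H.~Zhang, Noncommutative
$L_p$-Poincar\'e inequalities, arXiv:2610.25277.

\bibitem{GKS} A.~Garg, T.~Kathuria and N.~Srivastava, Scalar Poincar\'e implies
matrix Poincar\'e, arXiv:2006.09567.

\bibitem{HJX} U.~Haagerup, M.~Junge and Q.~Xu, A reduction method for
noncommutative $L_p$-spaces and applications, \emph{Trans. Amer. Math. Soc.} 362
(2010), 2125--2165.

\bibitem{HT} D.~Huang and J.~A.~Tropp, From Poincar\'e inequalities to nonlinear
matrix concentration, \emph{Bernoulli} 27 (2021), 1724--1744.

\bibitem{HT2} D.~Huang and J.~A.~Tropp, Nonlinear matrix concentration via
semigroup methods, arXiv:2006.16562.

\bibitem{JW} M.~Junge and J.~Wang, Generalized Poincar\'e inequality for quantum
Markov semigroups, arXiv:2601.06005.

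\bibitem{JX} M.~Junge and Q.~Xu, Noncommutative Burkholder/Rosenthal
inequalities, \emph{Ann. Probab.} 31 (2003), 948--995.

\bibitem{JZ} M.~Junge and Q.~Zeng, Noncommutative martingale deviation and
Poincar\'e type inequalities with applications, \emph{Probab. Theory Related
Fields} 161 (2015), 449--507.

\bibitem{KT} M.~J.~Kastoryano and K.~Temme, Quantum logarithmic Sobolev
inequalities and rapid mixing, \emph{J. Math. Phys.} 54 (2013), 052202.

\bibitem{Tak} M.~Takesaki, Conditional expectations in von Neumann algebras,
\emph{J. Funct. Anal.} 9 (1972), 306--321.

\bibitem{Terp} M.~Terp, \emph{$L^p$ spaces associated with von Neumann algebras},
Notes, University of Copenhagen, 1981.

\bibitem{Wang} L.~Wang, Sharp $L_p$-regularity for quantum Markov semigroups,
arXiv:2611.21411.

\end{thebibliography}
\end{document}
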